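\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\medbreak \noindent {\bf Proof~---}}
                       {\hfill $\square$ \medbreak}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Qst}{Q_{\mathrm{st}}}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title{\bfseries Universality of the Shimura curves over~$\QQ$ with an elliptic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bfseries Summary ---} A curve is universal, in the sense of Bogomolov and
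Tschinkel, if its finite \'etale covers dominate all the curves defined over~$\Qbar$. We prove
that every compact Shimura curve over~$\QQ$ with an elliptic point is universal at torsion-free
level. We also obtain infinitely many commensurability classes of universal Shimura curves over
each of the cubic fields of discriminant~$7^2$ and~$9^2$, and over each of infinitely many real
quadratic fields.
\end{quote}

\section*{Introduction}

In~\cite{BT1} and~\cite{BT2}, Bogomolov and Tschinkel study the following relation between curves
over~$\Qbar$: one writes~$X \Rightarrow Y$ when a finite \'etale cover of~$X$ dominates~$Y$. A
curve~$X$ is universal if~$X \Rightarrow Y$ for every~$Y$. They show that every hyperelliptic
curve lies in this sense over the curve~$C_6 : y^2 = x^6 - 1$, and they conjecture that~$C_6$ is
universal. Buonerba~\cite{Buonerba} has just proved this conjecture. More generally, he proves
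that a curve of genus at least two is universal as soon as it is a Galois cover of~$\PP^1$. Which
other curves are universal is an open problem.

We consider this problem for compact Shimura curves. Universality is a property of the
commensurability class. By a theorem of Long, Maclachlan and Reid~\cite{LMR}, only finitely many
classes of Shimura curves contain a Galois cover of~$\PP^1$, and we know of no earlier result
that applies to infinitely many classes. We settle the problem for all the indefinite quaternion
division algebras over~$\QQ$ which contain~$\sqrt{-1}$ or~$\sqrt{-3}$. These are exactly the
algebras whose curve of level one has an elliptic point. The same is done for the algebras
over~$\QQ(\cos \frac{2\pi}{n})$ which contain a primitive $n$-th root of unity, for~$n = 5, 7,
8, 9, 12$, and for some algebras over infinitely many real quadratic fields. This falls short of
an answer for all Shimura curves: the proof does not apply to the other algebras.

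The idea is to find the Shimura curve inside a moduli space of cyclic covers of~$\PP^1$ with five
or six branch points. Eight such spaces are used, and all of them are ball quotients by the work
of Deligne and Mostow. The cross ratio of four of the branch points is then an automorphic
function on the ball with three multiple fibers (see~\S\ref{s_Ball}). These forgetful maps go
back to Livn\'e~\cite{Livne}, and Deraux~\cite{Deraux} has studied them systematically. On the
other hand, a single arithmetic ball quotient contains Shimura curves attached to infinitely many
algebras; for surfaces this is described in~\cite{CS} and~\cite{MT}. We put the curve in a
position where the cross ratio is not constant (see~\S\ref{s_Embedding}). It inherits the three
multiple fibers, so one of its \'etale covers dominates a Galois cover of~$\PP^1$ of genus at
least two, to which Buonerba's theorem applies (see~\S\ref{s_Universal}).

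\section{Shimura curves and ball quotients} \label{s_Ball}

Curves are smooth, projective and connected, covers are connected, and~$\Qbar$ is a subfield
of~$\CC$. The relation~$\Rightarrow$ is transitive, since \'etale covers pull back to \'etale
covers. Between two curves of genus at least two defined over~$\Qbar$, it can be checked
over~$\CC$. Indeed, the finite \'etale covers of the first curve are defined over~$\Qbar$. So are
the non-constant maps from such a cover to the second curve, because they are finite in number.

Let~$F \subset \RR$ be a totally real number field. We say that a quaternion algebra~$B$
over~$F$ is \emph{admissible} if it is a division algebra, split at the given real place and
ramified at the other real places. We fix an isomorphism~$B \otimes_F \RR \simeq M_2(\RR)$ and a
maximal order~$\OO$ of~$B$. The groups~$B^1$ and~$\OO^1$ of elements of reduced norm one act on
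the upper half-plane~$\HH$. A \emph{curve of type~$B$} is a quotient~$\Gamma \backslash \HH$,
where~$\Gamma \subset PSL_2(\RR)$ is torsion-free and commensurable with the image of~$\OO^1$.
Such a curve is compact of genus at least two, and two curves of type~$B$ have a common finite
\'etale cover. They are all defined over~$\Qbar$, since those of congruence level
are~\cite{Shimura}.

\medbreak

{\bfseries\noindent The results of Deligne and Mostow.}
Let~$N \geq 5$ and let~$\mu = (\mu_1, \ldots, \mu_N)$ be rational numbers with~$0 < \mu_i < 1$
and~$\sum \mu_i = 2$. We denote by~$d$ their least common denominator and put~$K = \QQ(\zeta_d)
\subset \CC$. We also fix a set~$S$ of indices, possibly empty, on which~$\mu_i$ is constant.

A point~$(x_1, \ldots, x_N)$ of~$\PP^1(\CC)^N$ is stable if every set of coinciding coordinates
has total weight less than~$1$. The quotient~$\Qst$ of the set of stable points
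by~$PGL_2(\CC)$ is a complex manifold of dimension~$N-3$, on which the symmetric group~$\Sym(S)$
acts. Let~$Q \subset \Qst$ be the open subset where the~$x_i$ are distinct. It parameterizes the
cyclic covers~$y^d = \prod (x - x_i)^{d\mu_i}$. Its complement is the union of the
divisors~$D_{ij} : x_i = x_j$, for the pairs with~$\mu_i + \mu_j < 1$. For these pairs we put:
$$
n_{ij} = (1 - \mu_i - \mu_j)^{-1}.
$$
Last, for~$k$ prime to~$d$, let~$s_k$ be the sum of the fractional parts of the~$k\mu_i$. One
has~$s_{-k} = N - s_k$.

\begin{theo}[Deligne--Mostow~\cite{DM}, \S2 and \S\S9--12; Mostow~\cite{Mostow}] \label{t_DM}
Suppose that each~$n_{ij}$ is an integer, except that half-integers are allowed
when~$i, j \in S$. Suppose also that~$s_k \in \{1, N-1\}$ for every~$k$ prime to~$d$
with~$k \not\equiv \pm 1 \bmod d$. Then there exist a hermitian space~$V$ of dimension~$N-2$
over~$K$ and a group~$\Gamma_\mu$ with the following properties.
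\begin{enumerate}
\item The space~$V$ has signature~$(N-3,1)$ at the given infinite place of~$K$, and it is
positive definite at the other ones.
\item The group~$\Gamma_\mu$ is a group of automorphisms of the ball~$\BB$ of negative lines
in~$V \otimes_K \CC$. For any $\OO_K$-lattice~$\Lambda$ in~$V$, it is commensurable with the
image of the unitary group~$U(\Lambda)$.
\item There is an analytic map~$\pi : \BB \to \Qst / \Sym(S)$ which identifies its target
with~$\Gamma_\mu \backslash \BB$. Above~$Q / \Sym(S)$, it lifts locally to a holomorphic map
to~$Q$.
\item If a $\Sym(S)$-invariant meromorphic function~$g$ on~$\Qst$ has order~$e$ along~$D_{ij}$,
then~$g \circ \pi$ has order~$e\,n_{ij}$ along every irreducible hypersurface of~$\BB$ lying
above~$D_{ij}$.
\end{enumerate}
\end{theo}

We shall use the eight systems of weights listed below. In each line one has~$K = \QQ(\zeta_n)$.
The fourth column gives the values of~$n_{ij}$ for the pairs taken among the last four indices,
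and the fifth one gives them for the other pairs. Together with the sixth column, they show that
the hypotheses of theorem~\ref{t_DM} are satisfied.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
n & \mu & S & \text{last four} & \text{others} & s_k & (e_0, e_1, e_\infty) \\ \hline
3  & \frac16(1,2,3,3,3)     & \emptyset   & 6       & 2, 3 &                     & (6,6,6) \\
4  & \frac14(1,1,2,2,2)     & \emptyset   & 4       & 2, 4 &                     & (4,4,4) \\
5  & \frac15(2,2,2,2,2)     & \emptyset   & 5       & 5    & s_2 = 4             & (5,5,5) \\
7  & \frac1{14}(8,5,5,5,5)  & \{2,3,4,5\} & \frac72 & 14   & s_3 = 1,\ s_5 = 4   & (3,2,7) \\
8  & \frac18(4,3,3,3,3)     & \emptyset   & 4       & 8    & s_3 = 1             & (4,4,4) \\
9  & \frac19(2,4,4,4,4)     & \emptyset   & 9       & 3    & s_2 = s_4 = 4       & (9,9,9) \\
12 & \frac1{12}(4,5,5,5,5)  & \emptyset   & 6       & 4    & s_5 = 1             & (6,6,6) \\ \hline
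3  & \frac16(1,1,2,2,3,3)   & \{1,2\}     & 3, 6    & \frac32, 2, 3 &            & (3,6,6)
\end{array}
$$

\medbreak

{\bfseries\noindent The cross ratio.}
The next statement explains the last column. It is a case of the forgetful maps
of~\cite{Livne} and~\cite{Deraux}. We give the proof because we need the multiplicities.

\begin{prop} \label{p_Fibers}
For each line of the table, there is a non-constant $\Gamma_\mu$-invariant holomorphic
map~$\varphi : \BB \to \PP^1(\CC)$ such that, for~$t = 0, 1, \infty$, all the multiplicities of
the divisor~$\varphi^*(t)$ are divisible by~$e_t$.
\end{prop}

\begin{proof}
Let~$p < q < r < s$ be the last four indices, and consider the cross ratio:
$$
\lambda = \frac{(x_p - x_q)(x_r - x_s)}{(x_p - x_r)(x_q - x_s)}.
$$
Its numerator and its denominator vanish together only if three of the four points coincide. In
every line, any three of the last four weights have a sum greater than~$1$, so this does not
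happen at a stable point. Thus~$\lambda$ is a non-constant holomorphic map from~$\Qst$
to~$\PP^1(\CC)$. Its fibers above~$0$, $1$ and~$\infty$ are supported respectively on:
$$
D_{pq} \cup D_{rs}, \qquad D_{ps} \cup D_{qr}, \qquad D_{pr} \cup D_{qs},
$$
where~$D_{ij}$ is empty if~$\mu_i + \mu_j \geq 1$.

Suppose that~$n \neq 7$. Then~$S$ contains none of the last four indices, so~$\lambda$ is
$\Sym(S)$-invariant and we put~$\varphi = \lambda \circ \pi$. By the fourth assertion of
theorem~\ref{t_DM}, a component of~$\varphi^*(t)$ lying above~$D_{ij}$ has a multiplicity
divisible by~$n_{ij}$. The result can now be read in the fourth column. In the last line, the
fiber of~$\lambda$ above~$0$ is~$D_{34}$, with~$n_{34} = 3$, and the components of the two other
fibers have~$n_{ij} = 6$.

Suppose that~$n = 7$. We use instead the function~$J$ given by:
$$
J = \frac{4(\lambda^2 - \lambda + 1)^3}{27\lambda^2(\lambda-1)^2},
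\qquad
J - 1 = \frac{\big((\lambda+1)(\lambda-2)(2\lambda-1)\big)^2}{27\lambda^2(\lambda-1)^2}.
$$
It is symmetric in the four points, and we put~$\varphi = J \circ \pi$. The poles of~$J$ lie
along the~$D_{ij}$ with~$i, j \in S$, and their orders are even. Since~$n_{ij} = \frac72$, the
orders of the poles of~$\varphi$ are divisible by~$7$. The function~$J$ is not constant on any of
the divisors~$D_{1j}$, so~$J$ and~$J-1$ have order zero along them. Hence every component
of~$\varphi^*(0)$ or~$\varphi^*(1)$ meets the part of~$\BB$ lying above~$Q / \Sym(S)$. There the
map~$\pi$ lifts locally to~$Q$, so~$\lambda$ is locally a holomorphic function on~$\BB$ which
omits the values~$0$ and~$1$. The two formulas show that the multiplicities are divisible by~$3$
and by~$2$ respectively.
\end{proof}

To each line of the table we attach a Galois cover~$T \to \PP^1$, defined over~$\Qbar$, which is
unramified outside~$0, 1, \infty$ and has ramification index~$e_t$ above~$t$. For the
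triple~$(m,m,m)$, it is the Fermat curve~$u^m + v^m = 1$ with the function~$u^m$. For~$(3,2,7)$,
it is the Klein quartic with the quotient map by its automorphism group. For~$(3,6,6)$, it is the
genus two curve~$v^6 = u^4(u-1)$ with the function~$u$. In all cases~$T$ has genus at least two.

\section{Placing the Shimura curve in the ball} \label{s_Embedding}

We fix a line of the table, and with it the objects~$K$, $V$, $\BB$, $\Gamma_\mu$, $\varphi$
and~$T$. Let~$F \subset \RR$ be a totally real field containing the real subfield of~$K$, and
put~$L = KF$. Let~$B$ be an admissible algebra over~$F$ which contains~$L$. One can write:
$$
B = L \oplus Lj, \qquad j^2 = b \in F^*, \qquad jx = \bar{x}j \quad (x \in L).
$$
The number~$b$ is positive at the given real place of~$F$ and negative at the other ones. We
regard~$B$ as a left vector space over~$L$, with the hermitian form:
$$
h(x + yj, \, x' + y'j) = x\bar{x}' - b\,y\bar{y}'.
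$$
Then~$h(w,w)$ is the reduced norm of~$w$. Therefore~$\gamma \in B^1$ acts on~$B$ by the
$L$-linear isometry~$w \mapsto w\gamma^{-1}$. We denote by~$W$ the space~$B$, regarded as a
vector space over~$K$, with the hermitian form~$\Tr_{L/K} \circ\, h$.

\begin{prop} \label{p_Embedding}
If~$W$ is isometric to a subspace of~$V$, then~$X \Rightarrow T$ for every curve~$X$ of
type~$B$.
\end{prop}

\begin{proof}
Write~$V = W \perp W'$. Letting~$B^1$ act trivially on~$W'$, we get a
homomorphism~$\rho : B^1 \to U(V)$.

The space~$W \otimes_K \CC$ is an orthogonal sum of $B^1$-stable planes, one for each
$K$-embedding of~$L$ in~$\CC$. The plane attached to the given embedding has signature~$(1,1)$.
Its negative lines form a disc~$\Delta \subset \BB$. The action of~$B^1$ on this plane extends to
the elements of norm one of~$B \otimes_F \RR$, and identifies~$SL_2(\RR)$ with~$SU(1,1)$.
Since~$SL_2(\RR)/SO_2(\RR)$ has exactly two invariant complex structures, the disc~$\Delta$ is
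$B^1$-equivariantly isomorphic to the upper or to the lower half-plane. These are exchanged by
any element of~$B^*$ whose reduced norm is negative at the given place. After composing~$\rho$,
if necessary, with the conjugation by such an element, we thus have a holomorphic
embedding~$\iota : \HH \to \BB$, with image~$\Delta$, such that:
$$
\iota(\gamma z) = \rho(\gamma)\,\iota(z) \qquad (\gamma \in B^1, \; z \in \HH).
$$

The map~$\varphi$ could be constant on~$\Delta$, so we move the disc. Let~$G \simeq U(N-3,1)$ be
the unitary group of~$V \otimes_K \CC$. Choose two points of~$\BB$ at which~$\varphi$ takes
distinct values. They span a plane of signature~$(1,1)$, so by Witt's theorem they lie on a
translate of~$\Delta$ under~$G$. Hence the set of the~$g \in G$ such that~$\varphi$ is not
constant on~$g\Delta$ is not empty, and it is clearly open. On the other hand, the group~$U(V)$
of $K$-rational isometries is dense in~$G$. Indeed, the $K$-rational skew-hermitian endomorphisms
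are dense in the Lie algebra of~$G$, and the Cayley transform~$A \mapsto (1-A)(1+A)^{-1}$ has a
dense image in the connected group~$G$. We can therefore choose~$g \in U(V)$ in this open set.
Replacing~$W$, $W'$, $\iota$ and~$\rho$ by~$gW$, $gW'$, $g\iota$ and~$g\rho g^{-1}$, we may
assume that:
$$
f = \varphi \circ \iota : \HH \to \PP^1(\CC)
$$
is not constant.

The group~$\rho(\OO^1)$ acts on~$W \simeq B$ through right multiplications by units of an
order~$\OO'$, which is~$\OO$ or a conjugate of it. So it preserves the
$\OO_K$-lattice~$\Lambda = \OO_K \OO' \oplus \Lambda'$, where~$\Lambda'$ is any lattice in~$W'$.
By the second assertion of theorem~\ref{t_DM}, a subgroup of finite index of~$\OO^1$ acts
on~$\BB$ through~$\Gamma_\mu$, and leaves~$f$ invariant. If~$X = \Gamma \backslash \HH$, it
follows that~$f$ is invariant under a subgroup~$\Gamma'$ of finite index in~$\Gamma$. It descends
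to a non-constant map~$f' : X' \to \PP^1$, where~$X' = \Gamma' \backslash \HH$ is a finite
\'etale cover of~$X$.

Let~$t \in \{0, 1, \infty\}$ and let~$\xi$ be a local coordinate of~$\PP^1$ vanishing at~$t$. By
proposition~\ref{p_Fibers}, near any point of~$\varphi^{-1}(t)$, the function~$\xi \circ \varphi$
is the $e_t$-th power of a holomorphic function. The same is then true of~$\xi \circ f$.
Since~$\HH \to X'$ is unramified, all the ramification indices of~$f'$ above~$t$ are divisible
by~$e_t$.

Let~$X''$ be a connected component of the normalization of~$X' \times_{\PP^1} T$. It
dominates~$T$. The map~$X'' \to X'$ is \'etale away from the fibers above~$0, 1, \infty$,
because~$T \to \PP^1$ is. Above~$t$, the fiber product has a local equation of the
form~$w^{e_t} = z^{k e_t}$, where~$w$ and~$z$ are coordinates on~$T$ and~$X'$. Its
branches~$w = \zeta z^k$, with~$\zeta^{e_t} = 1$, project isomorphically onto the $z$-disc.
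So~$X''$ is a finite \'etale cover of~$X'$, and hence of~$X$.
\end{proof}

It remains to compare the spaces~$W$ and~$V$. We use Landherr's theorem
(see~\cite{Scharlau}, chapter~10): a non-degenerate hermitian space over a CM-field~$K$, with
real subfield~$K^+$, is determined up to isometry by its dimension, its signatures, and its
determinant in~$(K^+)^*/N_{K/K^+}(K^*)$. With five points, the space~$V$ has one dimension more
than~$W$, and this is enough to remove any condition on the determinant.

\begin{theo} \label{t_Cyclotomic}
Let~$n \in \{3, 4, 5, 7, 8, 9, 12\}$, let~$B$ be an admissible algebra
over~$F = \QQ(\cos \frac{2\pi}{n})$ which contains~$\QQ(\zeta_n)$, and let~$X$ be a curve of
type~$B$. Then a finite \'etale cover of~$X$ dominates:
\begin{enumerate}
\item the Fermat curve of degree~$6, 4, 5, 4, 9, 6$, for~$n = 3, 4, 5, 8, 9, 12$ respectively;
\item the Klein quartic, for~$n = 7$.
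\end{enumerate}
\end{theo}

\begin{proof}
We take the line of the table with five weights which corresponds to~$n$. Here~$L = K$, and~$W$
is a hermitian plane of determinant~$-b$. It has signature~$(1,1)$ at the given place and it is
positive definite at the other ones. Let~$\delta \in F^*$ be the determinant of~$V$ in some
basis. Both~$\delta$ and~$-b$ are negative at the given place and positive at the other ones,
so~$c = -\delta/b$ is totally positive. The spaces~$W \perp \langle c \rangle$ and~$V$ then have
the same dimension, the same signatures and the same determinant. They are isometric by
Landherr's theorem, and proposition~\ref{p_Embedding} applies.
\end{proof}

With six points, the field~$F$ is allowed to vary. We denote by~$\Cor_{F/\QQ}$ the corestriction
between Brauer groups.

\begin{theo} \label{t_Quadratic}
There exists a definite quaternion algebra~$H$ over~$\QQ$ with the following properties.
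\begin{enumerate}
\item Let~$F$ be a real quadratic field, and let~$B$ be an admissible algebra over~$F$ which
contains~$F(\sqrt{-3})$ and satisfies~$\Cor_{F/\QQ}[B] = [H]$. Then every curve of type~$B$ has a
finite \'etale cover which dominates the curve~$v^6 = u^4(u-1)$.
\item If the primes ramified in~$H$ are split in~$F$, there are infinitely many such
algebras~$B$ over~$F$.
\end{enumerate}
\end{theo}

\begin{proof}
We take the last line of the table. Then~$K = \QQ(\sqrt{-3})$ and~$V$ has signature~$(3,1)$.
Let~$\delta < 0$ be its determinant in some basis. We put~$H = (-3, \delta)_\QQ$.

Let~$B = (-3, b)_F$ be as in the first assertion. The space~$W$ has dimension~$4$ over~$K$, and
its signature is~$(1,1) + (2,0) = (3,1)$. Let~$\omega_1, \omega_2$ be a basis of~$F$ over~$\QQ$,
with discriminant~$d_0$. For~$a \in F^*$, the matrix~$\big(\Tr_{F/\QQ}(a\omega_k\omega_l)\big)$
has determinant~$d_0 N_{F/\QQ}(a)$. In the basis~$\omega_1, \omega_2, \omega_1 j, \omega_2 j$,
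the determinant of~$W$ is therefore:
$$
d_0 N_{F/\QQ}(1) \cdot d_0 N_{F/\QQ}(-b) = d_0^2 \, N_{F/\QQ}(b).
$$
By the projection formula, $\Cor_{F/\QQ}[B]$ is the class of~$(-3, N_{F/\QQ}(b))_\QQ$. The
hypothesis thus means that~$N_{F/\QQ}(b)/\delta$ is a norm from~$K$. Since~$d_0^2$ is a norm too,
Landherr's theorem gives~$W \simeq V$, and proposition~\ref{p_Embedding} applies.

For the second assertion, let~$P$ be the set of the primes ramified in~$H$. It has an odd number
of elements because~$H$ is definite, and none of them is split in~$K$ because~$K \subset H$.
Let~$P'$ be any finite set of primes outside~$P$ which are split in~$F$ and inert in~$K$; there
are infinitely many such primes. Consider the following places of~$F$: the second real place, one
place above each prime of~$P$, and both places above each prime of~$P'$. Their number is even, so
they are the ramified places of an algebra~$B$ over~$F$, which is admissible. None of them splits
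in~$F(\sqrt{-3})$, so this field embeds in~$B$. The local invariant of~$\Cor_{F/\QQ}[B]$ at a
place of~$\QQ$ is the sum of the invariants of~$B$ at the places above it. Hence~$\Cor_{F/\QQ}[B]
= [H]$. Distinct sets~$P'$ give distinct algebras.
\end{proof}

\section{Universal Shimura curves} \label{s_Universal}

The preceding sections are independent of~\cite{Buonerba}. We now use the following result of
that paper.

\begin{theo}[Buonerba~\cite{Buonerba}, Part~II] \label{t_Buonerba}
Every curve of genus at least two over~$\Qbar$ which admits a Galois map to~$\PP^1$ is universal.
\end{theo}

\begin{cor} \label{c_Universal}
Let~$B$ be one of the algebras of theorem~\ref{t_Cyclotomic} or of the first assertion of
theorem~\ref{t_Quadratic}. Then every curve of type~$B$ is universal.
\end{cor}

\begin{proof}
If~$X$ is of type~$B$, then~$X \Rightarrow T$, where~$T$ is a Galois cover of~$\PP^1$ of genus at
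least two. By theorem~\ref{t_Buonerba}, one has~$T \Rightarrow Y$ for every curve~$Y$
over~$\Qbar$. The relation being transitive, $X \Rightarrow Y$.
\end{proof}

\begin{cor} \label{c_Rational}
Let~$B$ be the indefinite quaternion algebra over~$\QQ$ of discriminant~$D > 1$. Suppose that the
curve~$\OO^1 \backslash \HH$ has an elliptic point. Equivalently, suppose that~$D$ has no prime
factor congruent to~$1$ modulo~$4$, or that it has no prime factor congruent to~$1$ modulo~$3$.
Then every curve of type~$B$ is universal.
\end{cor}

\begin{proof}
An elliptic point comes from a non-central element of finite order in~$\OO^1$, which generates a
subfield~$\QQ(\sqrt{-1})$ or~$\QQ(\sqrt{-3})$ of~$B$. Conversely, a root of unity in~$B$ lies in
a maximal order, and all the maximal orders are conjugate. Last, a quadratic field embeds in~$B$
if and only if no prime factor of~$D$ splits in it. This proves the equivalence, and we are in
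the case~$n = 4$ or~$n = 3$ of theorem~\ref{t_Cyclotomic}.
\end{proof}

We end with some comments. In the first two, $B$ is one of the algebras of
corollary~\ref{c_Universal}.

$\bullet$ Every curve over~$\Qbar$ is dominated by~$\Gamma \backslash \HH$ for some
subgroup~$\Gamma$ of finite index in~$\OO^1$, which need not be a congruence subgroup. Since
every abelian variety over~$\Qbar$ is a quotient of a Jacobian, it is also an isogeny factor of
the Jacobian of such a curve.

$\bullet$ Any two of the curves in corollary~\ref{c_Universal} lie over each other. Yet two
curves attached to distinct discriminants~$D$ in corollary~\ref{c_Rational} have no common finite
\'etale cover, because the commensurability class of an arithmetic Fuchsian group determines its
quaternion algebra~\cite{Takeuchi}.

$\bullet$ For each of the seven values of~$n$, theorem~\ref{t_Cyclotomic} applies to infinitely
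many algebras, since infinitely many primes of~$F$ are inert in~$\QQ(\zeta_n)$. Only finitely
many admissible algebras, over all totally real fields, have a curve which satisfies the
hypothesis of theorem~\ref{t_Buonerba}. Indeed, if~$\Gamma \backslash \HH$ is a Galois cover
of~$\PP^1$, then~$\Gamma$ is contained in a maximal arithmetic Fuchsian group of genus zero, and
these groups form finitely many conjugacy classes~\cite{LMR}.

$\bullet$ The inclusion of~$K$ in~$B$ is needed to define the hermitian space~$W$. Thus the
argument gives nothing for an algebra over~$\QQ$ whose discriminant is divisible, for instance,
by a prime congruent to~$1$ modulo~$12$. We do not know whether all such algebras have universal
curves.

\begin{thebibliography}{99}

\bibitem{BT1} F.~Bogomolov and Y.~Tschinkel, \emph{Unramified correspondences}, in Algebraic
number theory and algebraic geometry, Contemp. Math.~300 (2002), 17--25.

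\bibitem{BT2} F.~Bogomolov and Y.~Tschinkel, \emph{Couniformization of curves over number
fields}, in Geometric methods in algebra and number theory, Progr. Math.~235 (2005), 43--57.

\bibitem{Buonerba} F.~Buonerba, \emph{Belyi maps with bounded ramification and universal curves},
preprint (2026), arXiv:2612.27302.

\bibitem{CS} T.~Chinburg and M.~Stover, \emph{Geodesic curves on Shimura surfaces}, Topology
Proc.~52 (2018).

\bibitem{DM} P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and
non-lattice integral monodromy}, Publ. Math. IH\'ES~63 (1986), 5--89.

\bibitem{Deraux} M.~Deraux, \emph{Forgetful maps between Deligne--Mostow ball quotients}, Geom.
Dedicata~150 (2011), 377--389.

\bibitem{Livne} R.~Livn\'e, \emph{On certain covers of the universal elliptic curve}, Ph.D.
thesis, Harvard University, 1981.

\bibitem{LMR} D.~D. Long, C.~Maclachlan and A.~W. Reid, \emph{Arithmetic Fuchsian groups of genus
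zero}, Pure Appl. Math. Q.~2 (2006), 569--599.

\bibitem{MT} M.~M\"oller and D.~Toledo, \emph{Bounded negativity of self-intersection numbers of
Shimura curves in Shimura surfaces}, Algebra Number Theory~9 (2015), 897--912.

\bibitem{Mostow} G.~D. Mostow, \emph{Generalized Picard lattices arising from half-integral
conditions}, Publ. Math. IH\'ES~63 (1986), 91--106.

\bibitem{Scharlau} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math.
Wiss.~270, Springer, 1985.

\bibitem{Shimura} G.~Shimura, \emph{Construction of class fields and zeta functions of algebraic
curves}, Ann. of Math.~85 (1967), 58--159.

\bibitem{Takeuchi} K.~Takeuchi, \emph{Commensurability classes of arithmetic triangle groups},
J. Fac. Sci. Univ. Tokyo Sect. IA Math.~24 (1977), 201--212.

\end{thebibliography}

\end{document}
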